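# With random regressors, every procedure that is exact under independent errors is robust to correlated errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical reason to randomize is that the data can then be analysed as if the errors were independent. This principle has been justified one statistic at a time. We prove it for all procedures at once. If the rows of the design are exchangeable, then any test or confidence set that is asymptotically exact under independent and identically distributed errors, uniformly over a class of error distributions, remains so under correlated errors with unknown correlation structure. The procedure can be any measurable function of the unordered data, and neither the number nor the distribution of the regressors is restricted. The errors can be normal with any covariance matrix whose diagonal is bounded and whose smallest eigenvalue is bounded away from zero. They can also follow a latent-variable model with arbitrary dependence. Adding a little noise to the response extends the result to all errors with bounded moments. The proof rests on a dimension-free, stable form of the completeness of the order statistics. The same inequality gives the power of general procedures, and it extends Neyman's variance formula to every regular, asymptotically normal estimator.

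**Keywords:** Completeness; Exchangeability; Permutation mixture; Random design; Randomization.

## 1 Regression inference: independent errors, correlated errors, and randomization

### 1.1 Earlier work and the perspective of this paper

Much of regression theory assumes independent and identically distributed (i.i.d.) errors. With correlated errors, the usual remedy is a standard error built for a known structure, such as clusters (Liang and Zeger, 1986) or time order (Newey and West, 1987). Fisher (1935) offered another remedy: randomize the design, and then analyse the data as if the errors were independent.

The support for Fisher's advice takes three forms. First, permutation calculations and limit theorems cover linear and quadratic statistics (Pitman, 1938; Hájek, 1961; Box and Watson, 1962). Second, the $F$ statistic has its textbook distribution under a spherically symmetric design, whatever the errors (Wen et al., 2022; Zhang et al., 2026), and Xia et al. (2026) quantify the effect of departing from that symmetry. Third, the classical least squares standard error is asymptotically valid for a randomly assigned regressor (Barrios et al., 2012; Chetverikov et al., 2023); see also Gao and Ding (2026).

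Our starting point is Zhang et al. (2024), who allow correlation so strong that the least squares estimator is not asymptotically normal. They prove a Berry–Esseen bound for the $t$ statistic, with $d=o(n^{1/2})$ regressors generated from independent sub-Gaussian variables.

Each of these results analyses a given statistic. None applies to, say, a bootstrap interval for a robust estimator with data-driven tuning. We show that no new analysis of dependence is needed. **With an exchangeable design, uniform asymptotic exactness under i.i.d. errors implies asymptotic exactness under correlated errors.** For our latent-variable class of errors, the two properties are equivalent. The robustness found by Zhang et al. (2024) is therefore not special to least squares.

Two lines of work are mathematically closest to ours.

The first is the completeness of the order statistics (Halmos, 1946; Lehmann and Stein, 1949; Fraser, 1954). If a symmetric function has mean exactly zero under every i.i.d. law from a convex class, it has mean zero under every product of laws from that class. The underlying polarization identity has exponentially large coefficients, so it says nothing about a mean that merely tends to zero. Exact signed versions of de Finetti's theorem (Kerns and Székely, 2006) face the same obstacle.

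The second is the work of Han and Niles-Weed (2024), refined by Liang and Han (2025). They bound the $\chi^2$ divergence between a randomly permuted independent sample and its i.i.d. counterpart by a constant. This gives contiguity: vanishing probabilities still vanish, but a probability of $0.05$ need not stay at $0.05$. We use their permanent inequality. Our new tool, Theorem A.1, is a stable form of completeness with constants free of $n$.

### 1.2 A solvable example to motivate the theory

Suppose that $y=\varepsilon$ under the null hypothesis, and put
$$
S=\frac{\sum_i y_i}{\|y\|_2},\qquad V_c=I_n-(1-c)\,n^{-1}1_n1_n^{\mathsf T}\quad(0<c\le1).
$$
Under i.i.d. errors with mean of order $n^{-1/2}$, $S$ is approximately $\mathcal N(h,1)$ for some $h$. Under $\varepsilon\sim\mathcal N(0,V_{1/2})$, it converges to $\mathcal N(0,1/2)$, which is not a mixture of those limits. Correlated errors thus stay distinguishable from i.i.d. errors even after the units are shuffled.

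Now consider a test that rejects with probability $\psi(S)$. If it is exact under all these i.i.d. laws, then $E\psi\{\mathcal N(h,1)\}=\alpha$ for every $h$. The normal location family is complete, so $\psi=\alpha$ almost everywhere. Exactness forces the test to ignore the statistic that the correlation distorts. Our theory makes this argument work for arbitrary procedures and all such statistics simultaneously.

Unit $i$ has regressors $x_i$, an error $\varepsilon_i$ in a measurable space $\mathcal E$, and response $y_i=G(x_i,\varepsilon_i)$. The linear model has $G(x,\varepsilon)=x^{\mathsf T}\beta+\varepsilon$. Let $\mathcal A_n$ be an event determined by the output of a possibly randomized procedure, such as rejection or non-coverage. The function $G$, the design, its dimension and the procedure may all change with $n$.

**Assumption 1.1.**

(i) The rows $x_1,\dots,x_n$ are exchangeable and independent of $(\varepsilon,\xi)$, with $\xi$ as in (iii).

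(ii) The distribution of the output given the data does not depend on the order of the pairs $(x_i,y_i)$.

(iii) Given a latent vector $\xi=(\xi_1,\dots,\xi_n)$, the errors are independent with laws $P_{\xi_i}$, where $\{P_a\}$ is a fixed family. One of the following holds.

- (a) $P_a=\mathcal N(a,\sigma^2)$, and $\xi$ is centred multivariate normal with $\max_i\operatorname{var}(\xi_i)\le\tau^2$, where $\sigma,\tau>0$. In this case put $\omega(a)=\exp\{a^2/(4\tau^2)\}$ and $B=2^{1/2}$.
- (b) There are a probability measure $\nu$, a function $\omega$ and a constant $B$ such that $\omega(a)^{-1}\nu\le P_a\le\omega(a)\nu$ for all $a$, and $n^{-1}\sum_iE\omega(\xi_i)\le B$.

Part (i) holds for i.i.d. rows from any distribution, for complete randomization, and for any fixed matrix whose rows are assigned to the units at random. An intercept is allowed. Part (ii) can always be arranged by shuffling the data first.

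Part (iii)(a) says exactly that $\varepsilon\sim\mathcal N(0,V)$ with $\lambda_{\min}(V)\ge\sigma^2$ and $\max_iV_{ii}\le\sigma^2+\tau^2$. The largest eigenvalue can be of order $n$. Part (iii)(b) places no restriction on the dependence within $\xi$. Here are two examples.

- *An arbitrary process plus independent noise.* Let $\varepsilon_i=\xi_i+\sigma\eta_i$ with i.i.d. Student $t_k$ variables $\eta_i$. Then (b) holds with $\omega(a)=\{2+2a^2/(k\sigma^2)\}^{(k+1)/2}$ whenever $n^{-1}\sum_iE|\xi_i|^{k+1}$ is bounded. This follows from $1+x^2\le2(1+a^2)\{1+(x-a)^2\}$.
- *Markov random fields.* Let $\varepsilon$ have $\nu^n$-density proportional to $\exp(g^{\mathsf T}Jg/2)$. Here $g_i=g(\varepsilon_i)\in[-1,1]$, and $J$ is symmetric with zero diagonal and absolute row sums at most $K$. Put $\tilde J=J+(K+1)I_n$ and draw $\xi\mid\varepsilon\sim\mathcal N(\tilde Jg,\tilde J)$, as in the Hubbard–Stratonovich transformation. Then (b) holds with $dP_a\propto\exp\{ag-(K+1)g^2/2\}\,d\nu$ and $\omega(a)=e^{2|a|+K+1}$.

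We use the following notation. For $b\ge1$, let
$$
\mathcal Q_b=\Big\{\textstyle\int P_a\,\mu(da):\ \mu\text{ a probability measure},\ \int\omega\,d\mu\le b\Big\}.
$$
In case (a), these are normal location mixtures with smooth positive densities and uniformly sub-Gaussian tails. Let $\pi_n(Q)$ be the probability of $\mathcal A_n$ when the errors are replaced by i.i.d. draws from $Q$ and everything else is unchanged. Write
$$
\bar P=n^{-1}\sum_iP_{\xi_i},\qquad \bar\omega=n^{-1}\sum_i\omega(\xi_i),
$$
so that $E\bar\omega\le B$ in both cases. The symbols $\varphi$ and $\Phi$ denote the standard normal density and distribution function, and $\mathrm{TV}$ is total variation distance.

## 2 Validity of general inference with correlated errors

For a nominal level $\alpha\in[0,1]$, measure the accuracy of the procedure under i.i.d. errors by
$$
\delta_n(b)=\sup_{Q\in\mathcal Q_b}|\pi_n(Q)-\alpha|.
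$$

**Theorem 2.1** (transfer of validity). *Under Assumption 1.1, for every $n$ and every $b\ge1$,*
$$
|\operatorname{pr}(\mathcal A_n)-\alpha|\le E\big|\operatorname{pr}(\mathcal A_n\mid\xi)-\alpha\big|\le C\Big[b^{-1}+\{\log(1/\delta_n(b))\}^{-c}\Big].\tag{2.1}
$$
*The constants $C,c>0$ depend only on $\tau/\sigma$ in case (a), and only on $B$ in case (b). If $\bar\omega\le B$ almost surely in case (b), the right side can be replaced by $C\delta_n(2B)^c$.*

The design, the procedure and the sample size enter the bound only through $\delta_n$. The logarithm cannot be removed, by Proposition 4.1(iv).

**Corollary 2.1** (equivalence). *If $\delta_n(b)\to0$ for every $b$, then $\operatorname{pr}(\mathcal A_n)\to\alpha$ uniformly over all error distributions that satisfy Assumption 1.1 with given constants. In case (b), the converse also holds: this uniform convergence for every $B$ implies $\delta_n(b)\to0$ for every $b$.*

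Here is a heuristic for Theorem 2.1. Randomization makes the conditional probability of $\mathcal A_n$ a symmetric function of the errors. Such a function sees only their empirical distribution, whose standardized fluctuation under i.i.d. sampling from $\bar P$ resembles a normal vector $\mathcal N(0,I)$. Nearby i.i.d. laws shift the mean of this vector. Independent sampling from the unequal laws $P_{\xi_i}$ instead shrinks its covariance to $I-\Lambda$, for an overlap matrix $\Lambda$ defined in the Appendix. Passing from shifts to a smaller covariance means running the heat equation backwards. For bounded functions this is stable, in a Hölder sense, when $\Lambda$ has bounded trace and norm below one.

The proof uses no normal approximation. It keeps each $P_{\xi_i}$ with probability $1/u$ and gives it weight $u$. For $u\in[1,2]$ this produces mixtures of i.i.d. laws. The moments are polynomials in $u$, and their values at $u=0$ describe sampling without replacement. Adding noise and extrapolating backwards is also the idea behind the simulation-extrapolation method of Cook and Stefanski (1994).

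The statistician can supply the independent component required by Assumption 1.1(iii).

**Corollary 2.2** (arbitrary errors). *In the linear model, suppose that the rows are exchangeable and independent of $\varepsilon$, and that Assumption 1.1(ii) holds. Apply the procedure to $y+\sigma\eta$, where $\eta$ is an independent vector of i.i.d. $t_k$ variables. Suppose that $\delta_n(b)\to0$ for every $b$, with $P_a$ the law of $a+\sigma\eta_1$. Then, for every $K$, $\operatorname{pr}(\mathcal A_n)\to\alpha$ uniformly over all random or deterministic errors with $n^{-1}\sum_iE|\varepsilon_i|^{k+1}\le K$. If the hypothesis holds for every $\sigma>0$, one can let $\sigma\to0$ slowly with $n$.*

For a statistic that is insensitive to small noise, the noise can be removed again. We illustrate this with the classical $F$ test of $q$ restrictions in a linear model of rank $d$. Put $m=n-d$. Let $H$ and $M$ be the projections of ranks $q$ and $m$ in the numerator and denominator of the statistic.

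**Corollary 2.3** ($F$ and two-sided $t$ tests in any dimension). *Suppose that the rows are exchangeable and independent of $\varepsilon$, the null model contains an intercept, $m\to\infty$, and*
$$
D_n=\frac{qm}{q+m}\sum_{i=1}^n\Big(\frac{H_{ii}}q-\frac{M_{ii}}m\Big)^2\to0\quad\text{in probability}.
$$
*Suppose that the errors are almost surely not all equal, and that their standardized sixth sample moment is bounded in probability. Then the null rejection probability of the level-$\alpha$ $F$ test tends to $\alpha$, for each $\alpha\in(0,1)$.*

The condition on $D_n$ is a leverage condition of the kind found by Box and Watson (1962) and Calhoun (2011) for independent errors. For $q=1$ it reduces to $\max_iH_{ii}\to0$, the condition of Huber (1973). The corollary allows $d/n\to1$, dependent coordinates within a row, and singular error covariance matrices.

**Remark 2.1.** The class $\mathcal Q_b$ contains laws with nonzero means. Inference on an intercept therefore fails the hypothesis of Corollary 2.1, as it must. Inference on slopes in the presence of an intercept is unaffected by the mean.

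**Remark 2.2.** Theorem 2.1 does not reproduce the rate that Zhang et al. (2024) obtain for the $t$ statistic, and its constants are not meant for numerical use. Its purpose is to remove dependence from the problem. For any particular method, what remains is to check its i.i.d. theory uniformly over $\mathcal Q_b$.

## 3 Power and estimation with correlated errors

Now let $\mathcal A_n$ be the rejection event under a sequence of alternatives, so that $\pi_n$ is the power under i.i.d. errors. Call $\pi_n$ *asymptotically equicontinuous* if, for every $b$,
$$
\lim_{r\downarrow0}\ \limsup_{n\to\infty}\ \sup\{|\pi_n(Q)-\pi_n(Q')|:\ Q,Q'\in\mathcal Q_b,\ \mathrm{TV}(Q,Q')\le r\}=0 .
$$

**Theorem 3.1** (power). *Under Assumption 1.1, if $\pi_n$ is asymptotically equicontinuous, then*
$$
E\big|\operatorname{pr}(\mathcal A_n\mid\xi)-\pi_n(\bar P)\big|\to0,
$$
*uniformly over error distributions with given constants. In particular, $\operatorname{pr}(\mathcal A_n)=E\pi_n(\bar P)+o(1)$.*

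Correlation thus affects power only by making the effective error law $\bar P$ random. Zhang et al. (2024) found that the power of the $t$ test is an average of normal power functions over a random error variance. Theorem 3.1 is the corresponding statement for general procedures. When $\bar P$ concentrates, correlation neither helps nor hurts.

**Corollary 3.1** (power without a dominant factor). *In the setting of Theorem 3.1, let $\varepsilon\sim\mathcal N(0,V)$ with $V_{ii}=v$ for all $i$, $\lambda_{\min}(V)\ge\sigma^2$ and $\lambda_{\max}(V)=o(n)$. Then $\operatorname{pr}(\mathcal A_n)-\pi_n\{\mathcal N(0,v)\}\to0$.*

So far the target of inference has not depended on the error law. It does when treatment effects are heterogeneous. For example, let $\varepsilon_i$ collect the two potential outcomes and the covariates of unit $i$. Let $x_i$ be the treatment, and let $y_i$ collect the observed outcome and the covariates. The average effect is $\theta(Q)=\int g\,dQ$, where $g$ is the difference of the potential outcomes. Conditionally on $\xi$, the natural target is $\theta(\bar P)$.

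**Theorem 3.2** (Neyman's formula for regular estimators). *Let Assumption 1.1 hold in case (b) with $\xi$ nonrandom. Let $\theta(Q)=\int g\,dQ$ with $\int g^2d\nu<\infty$, and suppose that*
$$
n^{-1}\sum_i\{\theta(P_{\xi_i})-\theta(\bar P)\}^2\to s^2 .
$$
*Suppose that the output $\hat\theta_n$ satisfies $n^{1/2}\{\hat\theta_n-\theta(Q_n)\}\to\mathcal N(0,v)$ under i.i.d. errors from $Q_n$, for every sequence $Q_n\in\mathcal Q_{2B}$ with $n\chi^2(Q_n\|\bar P)$ bounded. Then $v\ge s^2$, and under the actual errors*
$$
n^{1/2}\{\hat\theta_n-\theta(\bar P)\}\to\mathcal N(0,\,v-s^2)\quad\text{in distribution}.
$$
*Any accompanying estimator that is consistent for $v$ under i.i.d. errors from $\bar P$ remains consistent for $v$.*

The usual Wald interval is therefore conservative, by exactly the variance of the expected unit-level effects. Neyman (1923) derived the finite-population formula for the difference in means, and Ding et al. (2017) recovered it by an exact completeness argument. Chiba and Morikawa (2026) relate finite-population and superpopulation regularity when the population is itself i.i.d. Theorem 3.2 needs neither identically distributed units nor a linear expansion of $\hat\theta_n$.

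## 4 Exact, conservative, or pointwise validity

The hypotheses of Theorem 2.1 cannot simply be dropped. The tests below use only $y$, which equals $\varepsilon$ under the null hypothesis $\beta=0$. The classes $\mathcal Q_b$ are those of case (a), with any fixed $\sigma$ and $\tau$.

**Proposition 4.1.** *Let $\alpha\in(0,1)$.*

*(i) Conservativeness does not transfer. Some test has asymptotic size at most $\alpha$ uniformly over each $\mathcal Q_b$, but limiting size above $\alpha$ under $\mathcal N(0,V_{1/2})$.*

*(ii) Pointwise exactness does not transfer. Some test has limiting size $\alpha$ under each fixed $Q\in\bigcup_b\mathcal Q_b$, but not under $\mathcal N(0,V_{1/2})$.*

*(iii) The eigenvalue condition is needed. For any $c_n\to0$, some test has $\delta_n(b)\to0$ for every $b$, but size tending to one under $\mathcal N(0,V_{c_n})$.*

*(iv) The logarithm is needed. If $4$ divides $n$, some test has size within $Ce^{-cn}$ of $1/2$ under every i.i.d. law, but size at least $1/2+1/(2n+2)$ under a normal law satisfying (a) with $\sigma=\tau=1$.*

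Randomization of the rows is also essential. Zhang et al. (2024) give examples in which inference on a fixed regressor fails under correlated errors. Covariates can be absorbed into $\varepsilon_i$, as in Section 3, but they must then satisfy Assumption 1.1(iii) jointly with the errors.

## Appendix

Let $P_1,\dots,P_n$ be probability measures on $\mathcal E$ with average $\bar P$. Put $f_i=dP_i/d\bar P$ and $\psi_i=f_i-1$, so that $\sum_i\psi_i=0$. Following Han and Niles-Weed (2024), define the centred overlap matrix
$$
\Lambda_{ij}=n^{-1}\int\psi_i\psi_j\,d\bar P .
$$
It is positive semidefinite and $\Lambda1_n=0$. Let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be its eigenvalues on $1_n^\perp$, and put
$$
\kappa=\operatorname{tr}\Lambda,\qquad\gamma=1-\lambda_1 .
$$
For $R\in(0,\infty]$, let $\mathcal N_R$ be the set of mixtures $Q=\sum_iw_iP_i$ with
$$
\sum_iw_i=1,\qquad 1/2\le nw_i\le3/2,\qquad n\chi^2(Q\|\bar P)\le R .
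$$

**Theorem A.1** (stable completeness). *Suppose that $\gamma>0$. Let $\phi:\mathcal E^n\to\mathbb C$ be symmetric and measurable with $|\phi|\le1$, and put*
$$
\delta=\sup_{Q\in\mathcal N_R}\Big|\int\phi\,dQ^n\Big|+\frac\kappa R .
$$
*Then*
$$
\Big|\int\phi\,d(P_1\otimes\dots\otimes P_n)\Big|\le\frac{11}{\gamma}\,e^{2\kappa/\gamma}\,\delta^{\gamma/100}.
$$

The exponent has the optimal order in $\gamma$. Take half of the $P_i$ to be Bernoulli$(p)$ and half to be Bernoulli$(1-p)$, so that $\gamma=4p(1-p)$. Take $R=\infty$ and $\phi(e)=\exp(\mathrm it\,n^{-1/2}\sum_je_j)$. As $n\to\infty$, the left side tends to $e^{-\gamma t^2/8}$, while $\limsup\delta\le e^{-3t^2/32}$. Letting $t\to\infty$ rules out any exponent above $4\gamma/3$.

**Lemma A.1** (Han and Niles-Weed, 2024, for $z=1$). *For $z\in\mathbb C$ with $|z|^2\lambda_1<1$, let $L_z(e)$ be the average of $\prod_j\{1+z\psi_{\varpi(j)}(e_j)\}$ over all permutations $\varpi$. Then*
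$$
\int|L_z|^2\,d\bar P^n\le\prod_k(1-|z|^2\lambda_k)^{-1}.
$$

**Lemma A.2** (overlap). *Under Assumption 1.1(iii), take $P_i=P_{\xi_i}$. For all $K\ge1$,*
$$
\operatorname{pr}(\kappa\le K,\ \gamma\ge1/K)\ge1-CK^{-c},
$$
*with $C,c>0$ depending only on $\tau/\sigma$ or $B$. In case (b), $\kappa\le\bar\omega^2$ and $\gamma\ge\bar\omega^{-2}$.*

---

# Supplementary material

Section A proves the results in the Appendix. Section B proves Theorem 2.1 and Corollaries 2.1 and 2.2. Section C proves the results of Section 3. Section D proves Corollary 2.3 and Proposition 4.1.

## A Proofs of the results in the Appendix

### A.1 Proof of Lemma A.1

We repeat the argument of Han and Niles-Weed (2024) with the parameter $z$ included. Put $\Sigma=n^{-1}1_n1_n^{\mathsf T}+|z|^2\Lambda$, whose eigenvalues are $1$ and $s_k=|z|^2\lambda_k$. Expanding the square gives
$$
\int|L_z|^2d\bar P^n=\frac{n^n}{n!}\operatorname{per}(\Sigma).
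$$
Let $Z$ be a circular complex normal vector with covariance $\Sigma$. By Wick's formula and the arithmetic–geometric mean inequality,
$$
\operatorname{per}(\Sigma)=E\prod_i|Z_i|^2\le n^{-n}E\|Z\|_2^{2n}.
$$
The variable $\|Z\|_2^2$ is a sum of independent standard exponential variables weighted by $1,s_1,\dots,s_{n-1}$. Hence
$$
\frac{E\|Z\|_2^{2n}}{n!}=\sum_{j_1+\dots+j_{n-1}\le n}\ \prod_ks_k^{j_k}\le\prod_k(1-s_k)^{-1}.\qquad\square
$$

### A.2 Proof of Theorem A.1

Define the symmetric multilinear forms
$$
T_\ell(h_1,\dots,h_\ell)=\int\phi(e)\prod_{j\le\ell}h_j(e_j)\,d\bar P^n,
$$
and put $a_\ell=\sum_{i_1<\dots<i_\ell}T_\ell(\psi_{i_1},\dots,\psi_{i_\ell})$ for $0\le\ell\le n$. By the symmetry of $\phi$,
$$
\sum_\ell a_\ell z^\ell=\int\phi L_z\,d\bar P^n,\qquad\sum_\ell a_\ell=\int\phi\,d(P_1\otimes\dots\otimes P_n).
$$
We bound $a_\ell$ in two ways and then interpolate.

**Step 1. Geometric decay.** Take $|z|^2=1+\gamma/2$. Then $|z|^2\lambda_k\le1-\gamma/2$, so $-\log(1-|z|^2\lambda_k)\le3\lambda_k/\gamma$. Lemma A.1 gives $|\sum_\ell a_\ell z^\ell|\le e^{3\kappa/(2\gamma)}$ on this circle. Since $\log(1+\gamma/2)\ge2\gamma/5$, Cauchy's estimate gives
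$$
|a_\ell|\le e^{3\kappa/(2\gamma)}e^{-\gamma\ell/5}.\tag{S.1}
$$

**Step 2. Random mixtures.** Fix $u\in[1,2]$. Let $\zeta_1,\dots,\zeta_n$ be independent, each equal to $u$ with probability $1/u$ and to $0$ otherwise. Then $E\zeta_i^k=u^{k-1}$ for $k\ge1$, and $\operatorname{var}(\zeta_i)\le1$. Put
$$
\Psi=n^{-1}\sum_i\zeta_i\psi_i=n^{-1}\sum_i(\zeta_i-\bar\zeta)f_i,\qquad Y=n\int\Psi^2d\bar P=(\zeta-1_n)^{\mathsf T}\Lambda(\zeta-1_n),
$$
so that $EY\le\kappa$. Consider the polynomial
$$
\Gamma_u(t)=E\int\phi(e)\prod_j\{1+t\Psi(e_j)\}\,d\bar P^n=\sum_\ell\tilde a_\ell(u)t^\ell,\qquad\tilde a_\ell(u)=\binom n\ell ET_\ell(\Psi,\dots,\Psi).
$$

For real $|t|\le1/4$, the measure $Q=(1+t\Psi)\bar P$ is the mixture of the $P_i$ with weights $\{1+t(\zeta_i-\bar\zeta)\}/n\in[1/(2n),3/(2n)]$. Also $n\chi^2(Q\|\bar P)=t^2Y$. By Markov's inequality, $Q\in\mathcal N_R$ except with probability at most $\kappa/R$. Thus
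$$
|\Gamma_u(t)|\le\delta\qquad(t\in[-1/4,1/4]).\tag{S.2}
$$

For complex $t$, we have $\int|1+t\Psi|^2d\bar P=1+|t|^2Y/n$, so $|\Gamma_u(t)|\le E\exp(|t|^2Y/2)$. Hoeffding's lemma gives $Ee^{s(\zeta_i-1)}\le e^{s^2/2}$ for real $s$. With an independent $Z\sim\mathcal N(0,I_n)$ and $|t|^2\le1/2$, it follows that
$$
Ee^{|t|^2Y/2}=Ee^{|t|Z^{\mathsf T}\Lambda^{1/2}(\zeta-1_n)}\le Ee^{|t|^2Z^{\mathsf T}\Lambda Z/2}=\prod_k(1-|t|^2\lambda_k)^{-1/2}\le e^{\kappa/2}.\tag{S.3}
$$

Apply Hadamard's three-circles theorem to $z\mapsto\Gamma_u\{(z+z^{-1})/8\}$ on $1\le|z|\le4$. The inner circle is mapped onto $[-1/4,1/4]$, where (S.2) holds. The outer circle is mapped into $|t|\le17/32$, where (S.3) holds. Therefore $|\Gamma_u|\le\delta^{1/2}e^{\kappa/4}$ on the image of $|z|=2$. This image is an ellipse enclosing the disc $|t|\le3/16$. The maximum principle and Cauchy's estimate give
$$
|\tilde a_\ell(u)|\le\delta^{1/2}e^{\kappa/4}(16/3)^\ell\qquad(1\le u\le2).\tag{S.4}
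$$

**Step 3. Extrapolation to $u=0$.** By the moments of the $\zeta_i$,
$$
\tilde a_\ell(u)=\binom n\ell n^{-\ell}\sum_{i_1,\dots,i_\ell}u^{\ell-\#\{i_1,\dots,i_\ell\}}\,T_\ell(\psi_{i_1},\dots,\psi_{i_\ell}).
$$
This is a polynomial in $u$ of degree at most $\ell$. At $u=0$ only tuples of distinct indices remain, so
$$
\tilde a_\ell(0)=\frac{n(n-1)\cdots(n-\ell+1)}{n^\ell}\,a_\ell .
$$
The numerator is at least $(n!)^{\ell/n}\ge(n/e)^\ell$, and hence $|a_\ell|\le e^\ell|\tilde a_\ell(0)|$.

Bernstein's inequality states that a complex polynomial of degree at most $\ell$, bounded by one on $[-1,1]$, is bounded by $\{|x|+(x^2-1)^{1/2}\}^\ell$ at real $x$ with $|x|>1$. The affine map from $[1,2]$ to $[-1,1]$ sends $0$ to $-3$. Since $e(3+\sqrt8)16/3<e^{9/2}$, (S.4) yields
$$
|a_\ell|\le\delta^{1/2}e^{\kappa/4}e^{9\ell/2}.\tag{S.5}
$$

**Step 4. Combine the bounds.** Take the geometric mean of (S.5) and (S.1) with weights $\gamma/50$ and $1-\gamma/50$. The coefficient of $\ell$ in the exponent is at most $(0.09-0.196)\gamma<-\gamma/10$. Therefore
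$$
|a_\ell|\le e^{2\kappa/\gamma}\delta^{\gamma/100}e^{-\gamma\ell/10}.
$$
Summing over $\ell$ and using $(1-e^{-\gamma/10})^{-1}\le11/\gamma$ completes the proof. $\square$

### A.3 Proof of Lemma A.2

Suppose that $\lambda_1>0$, since otherwise $\kappa=0$ and $\gamma=1$. Choose $u\perp1_n$ with $\Lambda u=\lambda_1u$ and $n^{-1}\sum_iu_i^2=1$. Put
$$
h=\lambda_1^{-1/2}n^{-1}\sum_iu_if_i .
$$
Then $\int h\,d\bar P=0$, $\int h^2d\bar P=1$ and $\int h\,dP_i=\lambda_1^{1/2}u_i$. Consequently
$$
\gamma=n^{-1}\sum_i\operatorname{var}_{P_i}(h).\tag{S.6}
$$
In particular, $\lambda_1\le1$ for any $P_1,\dots,P_n$.

**Case (b).** Write $\omega_i=\omega(\xi_i)$. Jensen's inequality gives $n^{-1}\sum_i\omega_i^{-1}\ge\bar\omega^{-1}$, so $\bar\omega^{-1}\nu\le\bar P\le\bar\omega\nu$. Hence $(\omega_i\bar\omega)^{-1}\le f_i\le\omega_i\bar\omega$. The upper bound gives
$$
1+\kappa=n^{-1}\sum_i\int f_i\,dP_i\le\bar\omega^2 .
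$$
The lower bound gives $\operatorname{var}_{P_i}(h)\ge(\omega_i\bar\omega)^{-1}$, so $\gamma\ge\bar\omega^{-2}$ by (S.6). Finally, $\operatorname{pr}(\bar\omega^2>K)\le BK^{-1/2}$.

**Case (a).** Rescale so that $\sigma=1$. Let $p_i(x)=\varphi(x-\xi_i)$, let $\bar p$ be their average, and put
$$
\rho(x)=\frac{\sum_ip_i(x)^2}{\sum_ip_i(x)} .
$$
Then $\bar p\le\rho\le\varphi(0)$ and $\int\rho=1+\kappa$.

*Step 1. A tail bound valid for every covariance matrix.* We show that
$$
E\rho(x)\le2\varphi(\vartheta x),\qquad\vartheta=\{4(1+2\tau^2)^2\}^{-1}.\tag{S.7}
$$
By symmetry, take $x>0$. Let $N_r=\#\{i:|\xi_i-x|\le r\}$. For $r,s>0$ put $r'=r+2s\tau^2$. Splitting the numerator of $\rho$ according to whether $|\xi_i-x|\le r$ gives, with $0/0=0$,
$$
\rho(x)\le\varphi(r)+\varphi(0)e^{r'^2/2}\,N_r/N_{r'}.\tag{S.8}
$$

Write $N_r/N_{r'}=\sum_iF_i(\xi)$, where $F_i(\xi)=1\{|\xi_i-x|\le r\}/N_{r'}(\xi)$. Let $v_i$ be the $i$th column of $\operatorname{cov}(\xi)$. Its entries have modulus at most $\tau^2$. The Gaussian change of measure, which also holds for a singular covariance matrix, gives
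$$
EF_i(\xi+sv_i)=E\big\{F_i(\xi)e^{s\xi_i-s^2\operatorname{var}(\xi_i)/2}\big\}\ge e^{s(x-r)-s^2\tau^2/2}\,EF_i(\xi).
$$
The shift moves each coordinate by at most $s\tau^2$. Therefore
$$
F_i(\xi+sv_i)\le\frac{1\{|\xi_i-x|\le r+s\tau^2\}}{N_{r+s\tau^2}(\xi)},
$$
and the right sides sum over $i$ to at most one. It follows that
$$
E(N_r/N_{r'})\le e^{-s(x-r)+s^2\tau^2/2}.
$$
Take $r=s=\vartheta x$. The expectation of the second term in (S.8) is then at most
$$
\varphi(0)\exp\big[\vartheta x^2\{1/8-1+\vartheta(1+\tau^2/2)\}\big]\le\varphi(0)e^{-5\vartheta x^2/8}\le\varphi(\vartheta x).
$$
This proves (S.7).

*Step 2. Trace and gap.* Let $I=[-x_0,x_0]$ with $x_0>0$. By (S.7) and Markov's inequality,
$$
\int_{I^c}\rho\le1/8\tag{S.9}
$$
except with probability at most $16\vartheta^{-1}e^{-\vartheta^2x_0^2/2}$. Assume (S.9). Then $\kappa\le2x_0\varphi(0)\le x_0$ and $\bar P(I^c)\le1/8$. If $\xi_i\notin I$, then $P_i(I^c)\ge1/2$. So at least three quarters of the $\xi_i$ lie in $I$.

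Suppose that $\lambda_1\ge1/2$. The Cauchy–Schwarz inequality gives $h^2\bar p\le2\rho$, so $\int_{I^c}h^2d\bar P\le1/4$. Since $h$ has mean zero, it also gives $(\int_Ih\,d\bar P)^2\le1/32$. Hence
$$
\min_t\int_I(h-t)^2d\bar P\ge\frac34-\frac{1/32}{7/8}\ge\frac23 .
$$
If $\xi_i\in I$, then $p_i\ge e^{-2x_0^2}\bar p$ on $I$, and so $\operatorname{var}_{P_i}(h)\ge\frac23e^{-2x_0^2}$. By (S.6), $\gamma\ge\frac12e^{-2x_0^2}$. This bound also holds when $\lambda_1<1/2$.

For $K>2$, choose $x_0$ so that $K=2e^{2x_0^2}$. Then $\kappa\le K$ and $\gamma\ge1/K$, except with probability at most $16\vartheta^{-1}(K/2)^{-\vartheta^2/4}$. Enlarging $C$ covers $K\le2$. $\square$

## B Proofs of Theorem 2.1 and Corollaries 2.1 and 2.2

Let $\phi_0(e)$ be the probability of $\mathcal A_n$ when the error vector is fixed at $e$. By Assumption 1.1(ii), permuting $e$ has the same effect as applying the inverse permutation to the rows. By (i), this leaves the law of the design unchanged. So $\phi_0$ is symmetric. Independence then gives
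$$
\operatorname{pr}(\mathcal A_n\mid\xi)=\int\phi_0\,d(P_{\xi_1}\otimes\dots\otimes P_{\xi_n}),\qquad\pi_n(Q)=\int\phi_0\,dQ^n .
$$

Consider the event
$$
\Omega=\{\bar\omega\le2b/3,\ \kappa\le K,\ \gamma\ge1/K\}.
$$
By Lemma A.2 and Markov's inequality,
$$
\operatorname{pr}(\Omega^c)\le3B/(2b)+CK^{-c}.\tag{S.10}
$$
On $\Omega$, we have $\mathcal N_\infty\subset\mathcal Q_b$, because the mixing weights are at most $3/(2n)$.

**Proof of Theorem 2.1.** Put $L=\log\{1/\delta_n(b)\}$. We may assume $L\ge1$, since otherwise (2.1) is trivial. On $\Omega$, Theorem A.1 with $\phi=\phi_0-\alpha$ and $R=\infty$ gives
$$
|\operatorname{pr}(\mathcal A_n\mid\xi)-\alpha|\le11K\exp\{2K^2-L/(100K)\}.
$$
For $K=L^{1/4}$, the right side is at most $C/L$. Together with (S.10), this proves (2.1). If $L=\infty$, let $K\to\infty$ instead.

If $\bar\omega\le B$ almost surely in case (b), then $\Omega$ has probability one for $b=2B$ and $K=B^2$. The same display then gives the Hölder bound. $\square$

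**Proof of Corollary 2.1.** In (2.1), let $n\to\infty$ and then $b\to\infty$. For the converse, take the $\xi_i$ i.i.d. from a law $\mu$ with $\int\omega\,d\mu\le b$. Case (b) then holds with $B=b$, and the errors are i.i.d. from $\int P_a\,\mu(da)$. $\square$

**Proof of Corollary 2.2.** The new errors $\varepsilon+\sigma\eta$ satisfy case (b) with $\xi=\varepsilon$, by the first example in Section 1.2. The constant $B$ depends only on $K$, $k$ and $\sigma$, so Corollary 2.1 applies. The last claim follows by a diagonal choice of $\sigma$. $\square$

## C Proofs of the results in Section 3

### C.1 Proof of Theorem 3.1

Fix $b$ and $K$, and condition on $\xi$ in the event $\Omega$ of Section B. Apply Theorem A.1 with $\phi=\phi_0-\pi_n(\bar P)$ and $R=n^{1/2}$. Every $Q\in\mathcal N_R$ lies in $\mathcal Q_b$ and satisfies $\mathrm{TV}(Q,\bar P)\le n^{-1/4}$. Also $\kappa/R\le Kn^{-1/2}$.

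By equicontinuity, $\delta\to0$ uniformly on $\Omega$. Hence $\operatorname{pr}(\mathcal A_n\mid\xi)-\pi_n(\bar P)\to0$ uniformly on $\Omega$. Now let $b,K\to\infty$ in (S.10). $\square$

### C.2 Proof of Corollary 3.1

Here $\xi\sim\mathcal N(0,V-\sigma^2I_n)$. The density $\bar p(x)$ of $\bar P$ has expectation $p_v(x)$, the $\mathcal N(0,v)$ density. The Gaussian Poincaré inequality gives $\operatorname{var}\{\bar p(x)\}\le C\lambda_{\max}(V)/n\to0$. By dominated convergence,
$$
E\,\mathrm{TV}\{\bar P,\mathcal N(0,v)\}=\int E(p_v-\bar p)_+\to0 .
$$
For $b\ge2^{1/2}$, we have $\mathcal N(0,v)\in\mathcal Q_b$ and $\operatorname{pr}(\bar P\notin\mathcal Q_b)\le B/b$. The claim follows from equicontinuity and Theorem 3.1. $\square$

### C.3 Proof of Theorem 3.2

We compare characteristic functions, as in the standard proof of the convolution theorem of Hájek (1970). Since $\bar P\le B\nu$, the variances $\operatorname{var}_{\bar P}(g)$ are bounded. It suffices to work along a subsequence on which they converge to some $v_0$. Fix $t\in\mathbb R$, and define
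$$
Z_n(e)=n^{-1/2}\sum_i\{g(e_i)-\theta(\bar P)\},
$$
$$
\phi_n(e)=E\big[e^{\mathrm itn^{1/2}\{\hat\theta_n-\theta(\bar P)\}}\mid\varepsilon=e\big]-e^{-t^2(v-v_0)/2}\,e^{\mathrm itZ_n(e)} .
$$
The functions $\phi_n$ are symmetric and uniformly bounded.

Fix $R<\infty$ and any sequence $Q_n\in\mathcal N_R$. Then $Q_n\in\mathcal Q_{2B}$, $Q_n\le2B\nu$ and $\mathrm{TV}(Q_n,\bar P)\to0$. Thus $g^2$ is uniformly integrable under $Q_n$, and $\operatorname{var}_{Q_n}(g)\to v_0$.

Put $m_n=n^{1/2}\{\theta(Q_n)-\theta(\bar P)\}$. Under $Q_n^n$, Lindeberg's theorem gives $Z_n-m_n\to\mathcal N(0,v_0)$. Both terms of $\phi_n$ therefore have expectation $e^{\mathrm itm_n-t^2v/2}+o(1)$. Hence
$$
\sup_{Q\in\mathcal N_R}\Big|\int\phi_n\,dQ^n\Big|\to0 .
$$
By Lemma A.2, $\kappa\le B^2$ and $\gamma\ge B^{-2}$. Apply Theorem A.1 to a constant multiple of $\phi_n$, and let $n\to\infty$ and then $R\to\infty$. This gives $E\phi_n(\varepsilon)\to0$ under the actual errors.

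Under the actual errors, $Z_n$ is a sum of independent terms. It has mean zero, and its variance tends to $v_0-s^2$. Uniform integrability of $g^2$ under $\bar P$ implies $\max_i|\theta(P_{\xi_i})|=o(n^{1/2})$, and then Lindeberg's condition. So $Ee^{\mathrm itZ_n}\to e^{-t^2(v_0-s^2)/2}$.

It follows that the characteristic function of $n^{1/2}\{\hat\theta_n-\theta(\bar P)\}$ tends to $e^{-t^2(v-s^2)/2}$. A characteristic function is bounded by one, so $v\ge s^2$.

Finally, Lemma A.1 with $z=1$ and the Cauchy–Schwarz inequality give $\operatorname{pr}(\mathcal A_n)\le C\pi_n(\bar P)^{1/2}$ for any event determined by the output. This proves the consistency statement. $\square$

## D Proofs of Corollary 2.3 and Proposition 4.1

### D.1 Proof of Corollary 2.3

We use two published results about polynomials of degree two with unit variance.

- Such a polynomial in standard normal variables falls in any interval of length $r$ with probability at most $Cr^{1/2}$ (Carbery and Wright, 2001, Theorem 8).
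- Suppose that the polynomial is multilinear in independent standardized variables with third absolute moments at most $K$. Suppose also that, for each variable, the squared coefficients of the terms containing it sum to at most $\iota$. Then replacing the variables by standard normal ones changes the distribution function by at most $CK^{1/3}\iota^{1/16}$ (Mossel et al., 2010, Theorem 2.1).

Let $t$ be the critical value, and put
$$
\Delta=H/q-tM/m,\qquad W(e)=e^{\mathsf T}\Delta e/\|\Delta\|_F .
$$
The test rejects when $W(\varepsilon)>0$. We have $\Delta1_n=0$ and $\|\Delta\|_F^2=1/q+t^2/m$.

Let $\Gamma_n$ be the distribution function of $W(Z)$ for $Z\sim\mathcal N(0,I_n)$. It does not depend on the design, and $\Gamma_n(0)=1-\alpha$. Since $\operatorname{var}W(Z)=2$, the functions $\Gamma_n$ are uniformly Hölder continuous with exponent $1/2$.

**Step 1. I.i.d. errors.** The mean of $W(Z)$ is $(1-t)/\|\Delta\|_F$. Chebyshev's inequality and $\Gamma_n(0)=1-\alpha$ therefore give $|1-t|\le C_\alpha\|\Delta\|_F$. Treating $t\ge1/2$ and $t<1/2$ separately shows that $1/q+1/m\le C_\alpha\|\Delta\|_F^2$.

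Write $\Delta_{ii}=(H_{ii}/q-M_{ii}/m)+(1-t)M_{ii}/m$, and note that $(\Delta^2)_{ii}=H_{ii}/q^2+t^2M_{ii}/m^2$. These identities give
$$
\frac{\sum_i\Delta_{ii}^2}{\|\Delta\|_F^2}\le C_\alpha(D_n+m^{-1}),\qquad\max_i\frac{\sum_j\Delta_{ij}^2}{\|\Delta\|_F^2}\le m^{-1}+(2D_n)^{1/2}.
$$

Let the errors be i.i.d. from $Q$, with variance $v(Q)>0$ and bounded standardized fourth moment. We may centre them because $\Delta1_n=0$. By the first bound, the diagonal part of $W/v(Q)$ differs from its mean by $o_p(1)$. By the second, the invariance principle applies to the off-diagonal part, conditionally on the design. Hence, uniformly over such $Q$,
$$
\sup_h\big|\operatorname{pr}_Q(W\le h)-\Gamma_n\{h/v(Q)\}\big|\to0.\tag{S.11}
$$

**Step 2. Arbitrary errors plus noise.** Condition on $\varepsilon$, and standardize it to have sample mean zero and $n^{-1}\sum_i\varepsilon_i^2=1$. This does not change the $F$ statistic. By tightness, it suffices to prove convergence uniformly over vectors with $n^{-1}\sum_i\varepsilon_i^6\le K$.

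Fix $\sigma\in(0,1]$, and let $\eta$ have i.i.d. $t_5$ entries. Then $\varepsilon+\sigma\eta$ satisfies case (b) with $\xi=\varepsilon$. On each $\mathcal Q_b$, fourth moments are bounded and $v(Q)\ge5\sigma^2/3$. So $v(\cdot)$ is uniformly continuous in total variation on $\mathcal Q_b$.

By (S.11), the i.i.d. probability of $\{W\le h\}$ is asymptotically equicontinuous for each fixed $h$. Theorem 3.1 gives
$$
\operatorname{pr}\{W(\varepsilon+\sigma\eta)\le h\}=\Gamma_n\{h/(1+5\sigma^2/3)\}+o(1).
$$

**Step 3. Remove the noise.** Exchangeability and $\Delta1_n=0$ imply
$$
E(\Delta^2)=\frac{\|\Delta\|_F^2}{n-1}\,(I_n-n^{-1}1_n1_n^{\mathsf T}).
$$
Hence $E(\eta^{\mathsf T}\Delta\varepsilon)^2\le C\|\Delta\|_F^2$. Also $E|W(\eta)|\le C_\alpha$, by the bounded mean and variance of this quadratic form. Therefore $E|W(\varepsilon+\sigma\eta)-W(\varepsilon)|\le C_\alpha\sigma$.

Using Step 2 at $\pm h$, Markov's inequality and the Hölder continuity of $\Gamma_n$, we obtain
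$$
\limsup_n|\operatorname{pr}\{W(\varepsilon)>0\}-\alpha|\le C_\alpha(h^{1/2}+\sigma/h)\qquad(h>0).
$$
Let $\sigma\to0$ and then $h\to0$. $\square$

### D.2 Proof of Proposition 4.1

Recall $S$ and $V_c$ from Section 1.2, and let $Z$ be standard normal. Under $\mathcal N(0,V_{c_n})$, we have $S/c_n^{1/2}\to Z$ in distribution for any $c_n\in(0,1]$.

Under i.i.d. errors from $Q_n\in\mathcal Q_b$, the variances are bounded below and the fourth moments are bounded above. So every subsequence has a further subsequence along which either $|S|\to\infty$ in probability or $S\to Z+h$ for some real $h$.

(i) Reject when $|S|\le z$, where $\operatorname{pr}(|Z|\le z)=\alpha$. Every i.i.d. limit of the size is at most $\alpha$. Under $V_{1/2}$ the limit is $\operatorname{pr}(|Z|\le2^{1/2}z)>\alpha$.

(ii) Choose a continuous, compactly supported $\psi$ with $|\psi|\le\min(\alpha,1-\alpha)$, $E\psi(Z)=0$ and $E\psi(Z/2^{1/2})\ne0$. Reject with probability $\alpha+\psi(S)$. Under a fixed $Q$, either $S\to Z$ or $|S|\to\infty$, so the size tends to $\alpha$. Under $V_{1/2}$ it tends to $\alpha+E\psi(Z/2^{1/2})$.

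(iii) Reject with probability one if $|S|\le c_n^{1/4}$, and with probability $\alpha$ otherwise. The first event has probability tending to zero uniformly over $\mathcal Q_b$, and tending to one under $V_{c_n}$.

(iv) Let $N$ be the number of positive $y_i$. Reject with probability $(1+U)/2$, where
$$
U=(-1)^Ne^{-(N-n/2)^2/n}=E_\vartheta\big\{(-1)^Ne^{\mathrm i\vartheta(N-n/2)}\big\},\qquad\vartheta\sim\mathcal N(0,2/n).
$$

Under i.i.d. errors, $N$ is binomial with some success probability $p$. If $p\notin[1/4,3/4]$, Hoeffding's inequality gives $E|U|\le Ce^{-cn}$. If $p\in[1/4,3/4]$, then
$$
|EU|\le E_\vartheta|1-p-pe^{\mathrm i\vartheta}|^n\le(5/8)^{n/2}+\operatorname{pr}(|\vartheta|>\pi/2)\le Ce^{-cn}.
$$

Now take $\varepsilon\sim\mathcal N(0,I_n+ss^{\mathsf T})$, where $s\in\{-1,1\}^n$ sums to zero. This is case (a) with $\xi=Zs$. Given $Z$, half of the errors are positive with probability $p=\Phi(Z)$ and half with probability $1-p$. Since $4$ divides $n$,
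$$
E\big\{(-1)^Ne^{\mathrm i\vartheta(N-n/2)}\mid Z,\vartheta\big\}=|1-p-pe^{\mathrm i\vartheta}|^n\ge|1-2p|^n .
$$
The variable $p$ is uniform on $(0,1)$, so $EU\ge1/(n+1)$. $\square$
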